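\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\beta\N}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A hereditary Cembranos--Freniche theorem]{A hereditary Cembranos--Freniche theorem and uniqueness of factors in spaces $C(K\times L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

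\begin{abstract}
We prove that, for arbitrary compact spaces $K$ and $L$, a complemented subspace of $C(K\times L)$ either contains a complemented copy of $c_0$ or is complemented in a finite sum of copies of $C(K)$ and $C(L)$. In particular, $\ell_\infty$ is the only infinite-dimensional complemented subspace of $C(\bN\times\bN)$ without a complemented copy of $c_0$. The proof rests on a decomposition theorem for operators from Grothendieck $C(K)$-spaces into injective tensor products, which also yields unique factorization and cancellation theorems for such spaces. Finally, we show that $C(\bN\times\bN)$ is primary, and that it is isomorphic to $C(\bN\times\bN\times M)$ exactly when the compact space $M$ is metrizable.
\end{abstract}

\maketitle

\section{Introduction}

In this paper compact spaces are non-empty and Hausdorff, and Banach spaces are real. We write $X\simeq Y$ if $X$ and $Y$ are isomorphic, and say that $X$ is \textit{complemented in} $Y$ if it is isomorphic to a complemented subspace of $Y$. A Banach space is \textit{Grothendieck} if all weak* null sequences in its dual are weakly null. We call a compact space $K$ Grothendieck if $C(K)$ is so. Examples include $\bN$, $\bN\sm\N$, and all extremally disconnected compact spaces.

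By a theorem of Lindenstrauss \cite{Lin}, every infinite-dimensional complemented subspace of $C(\bN)=\ell_\infty$ is isomorphic to $\ell_\infty$. Products behave differently, as Cembranos \cite{Cem} and Freniche \cite{Fre} discovered.

\begin{theorem}[Cembranos--Freniche]\label{thm:CF}
If $K$ and $L$ are infinite compact spaces, then $c_0$ is complemented in $C(K\times L)$.
\end{theorem}

K\k{a}kol, Sobota, and Zdomskyy \cite{KSZ} gave a constructive proof, based on an explicit sequence of finitely supported measures. They asked whether $c_0$, $\ell_\infty$, $c_0\oplus\ell_\infty$, $c_0(\ell_\infty)$, and the whole space are the only infinite-dimensional complemented subspaces of $C(\bN\times\bN)$; see also \cite{AG,Can1}. Plebanek, Rondo\v{s}, and Sobota \cite{PRS} showed that they are not: $C([0,1]^\kappa)$ is complemented in $C(\bN\times\bN)$ for every $1\le\kappa\le\mathfrak c$. These results produce particular complemented subspaces. Our aim is to prove theorems which apply to all of them.

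If $K$ and $L$ are infinite, then the finite sums $C(K)^N\oplus C(L)^N$ are complemented in $C(K\times L)$ for trivial reasons, and so are their complemented subspaces. Our main result says that the conclusion of Theorem \ref{thm:CF} holds in every other complemented subspace.

\begin{theorem}\label{thm:main}
Let $K$ and $L$ be compact spaces and let $X$ be a complemented subspace of $C(K\times L)$. Then $c_0$ is complemented in $X$, or $X$ is complemented in $C(K)^N\oplus C(L)^N$ for some $N\in\N$.
\end{theorem}

For Grothendieck $K$ and $L$ the two alternatives exclude each other. The proof works for any finite number of factors, so Lindenstrauss' theorem gives the following.

\begin{corollary}\label{cor:main}
An infinite-dimensional complemented subspace of $C((\bN)^n)$ either is isomorphic to $\ell_\infty$ or contains a complemented copy of $c_0$.
\end{corollary}

Behind Theorem \ref{thm:main} stands a decomposition of operators (Theorem \ref{thm:dec}). Every operator from a Grothendieck $C(K)$-space into $X\widehat\otimes_\eps Y$, where $X$ and $Y$ have the metric approximation property, is a finite sum of operators $f\mapsto Af\otimes y$ and $f\mapsto x\otimes Bf$, up to an error with arbitrarily small measure of weak non-compactness. The measures of \cite{KSZ} supply a key step in the proof. The closest earlier results known to us are of two kinds. Drewnowski \cite{Dre90} proved that $\ell_\infty$ embeds into $X\widehat\otimes_\eps Y$ only if it embeds into $X$ or $Y$. In topology, van Douwen \cite{vD} and Farah \cite{Far} showed that continuous maps from products of compact spaces into spaces like $\bN$ depend piecewise on one coordinate. Theorem \ref{thm:dec} may be viewed as a linear counterpart of the latter phenomenon.

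The decomposition also allows us to recover the factors of a product from its Banach space of continuous functions.

\begin{theorem}\label{thm:factors}
Let $K_1,\ldots,K_n$ and $L_1,\ldots,L_m$ be infinite Grothendieck compact spaces, let $M$ be a compact space, and assume that
\[C(K_1\times\cdots\times K_n\times M)\quad\text{is complemented in}\quad C(L_1\times\cdots\times L_m).\]
For each $r\le n$ let $F_r\subseteq\{1,\ldots,m\}$ be a set, possibly empty, such that $C(K_r)$ is not complemented in any finite sum of copies of the spaces $C(L_s)$, $s\in F_r$. Then there is an injection $\sigma\colon\{1,\ldots,n\}\to\{1,\ldots,m\}$ with $\sigma(r)\notin F_r$ for every $r$. Moreover, if $n=m$, then $M$ is metrizable.
\end{theorem}

Call a Banach space $G$ \textit{irreducible} if $G\simeq G\oplus G$ and, whenever $G$ is complemented in a sum $X\oplus Y$, it is complemented in $X$ or in $Y$.

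\begin{corollary}\label{cor:factors}
Let all compact spaces below be infinite and Grothendieck.
\begin{enumerate}
\item If $C(L)$ and $C(L')$ are isomorphic to their squares and $C(K\times L)\simeq C(K\times L')$, then $C(L)\simeq C(L')$.
\item If all $C(K_r)$ and $C(L_s)$ are irreducible and $C(\prod_{r\le n}K_r)\simeq C(\prod_{s\le m}L_s)$, then $n=m$ and, after a permutation, $C(K_r)\simeq C(L_r)$ for every $r$.
\item For infinite cardinals with the discrete topology, $C(\prod_{r\le n}\beta\kappa_r)\simeq C(\prod_{s\le m}\beta\kappa'_s)$ if and only if $(\kappa'_s)$ is a permutation of $(\kappa_r)$.
\end{enumerate}
\end{corollary}

The assumption on squares in (1) cannot be dropped. Indeed, take $K=\bN$, let $C(L)$ be a Grothendieck space not isomorphic to its square \cite{Kos}, and let $L'=L\times\{0,1\}$. Classification results for products were previously obtained for compact lines \cite{Mic,KKM,Can2}. Our proof uses a Leibniz rule for tensor products. Formulas of this type, for different derivatives, appear in Candido's paper \cite{Can2}.

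Our last theorem concerns the large complemented subspaces of $C(\bN\times\bN)$. A Banach space $Z$ is \textit{primary} if $Z=X\oplus Y$ implies that $X\simeq Z$ or $Y\simeq Z$. Drewnowski \cite{Dre89} established this property for $C((\bN\sm\N)\times M)$ with $M$ infinite, compact, and metrizable.

\begin{theorem}\label{thm:primary}
Let $n\ge2$. The space $C((\bN)^n)$ is primary. For a compact space $M$ we have $C((\bN)^n\times M)\simeq C((\bN)^n)$ if and only if $M$ is metrizable.
\end{theorem}

Thus $C(\bN\times\bN)$ absorbs the factor $[0,1]$. On the other hand, by Theorem \ref{thm:factors} it contains no complemented copy of $C(K)$ for the separable space $K=\bN\times\bN\times[0,1]^{\omega_1}$; cf. \cite[Problem 4.1]{PRS}.

All our results are theorems of ZFC. They do not give a full list of the complemented subspaces of $C(\bN\times\bN)$, which would have to include those of $C([0,1])$. We leave the following open.

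\begin{question}
Is every complemented subspace of $C(\bN\times\bN)$ which contains no copy of $\ell_\infty$ complemented in $C([0,1]^{\mathfrak c})$?
\end{question}

\section{Proof of Theorem \ref{thm:main}}

We first fix the notation. Operators are bounded and linear, and $\N=\{1,2,\ldots\}$. We identify $C(K)^*$ with the space of signed Radon measures on $K$. The letter $\lambda$ always denotes a finite non-negative Radon measure, of arbitrary total mass. From now on $X\otimes Y$ is the \textit{completed injective} tensor product, so that $C(K)\otimes C(L)=C(K\times L)$. A space has the \textit{metric approximation property} (MAP) if its identity is a pointwise limit of a net of finite rank contractions. All spaces $C_0(\Omega)$ have the MAP, and it passes to injective tensor products. The following classical results can be found in \cite{AK}.

\begin{fact}\label{fact}
\begin{enumerate}
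\item A bounded subset of $L_1(\lambda)$ is relatively weakly compact if and only if it is uniformly integrable. Every weakly compact subset of $C(K)^*$ lies in some $L_1(\lambda)$.
\item Every bounded sequence in $L_1(\lambda)$ has a subsequence $(g_l)$ for which there are pairwise disjoint Borel sets $A_l$ such that the functions $g_l\chi_{K\sm A_l}$ are uniformly integrable.
\item \textup{(Rosenthal)} Every bounded sequence in a normed space has a subsequence which is weakly Cauchy or equivalent to the unit vector basis of $\ell_1$.
\end{enumerate}
\end{fact}

For an operator $V\colon C(K)\to Y$ put
\[\tau(V)=\inf_\lambda\,\sup\Big\{\|Vf\|\colon\ \|f\|\le1,\ \int|f|\,d\lambda\le1\Big\}.\]
This is a seminorm satisfying $\tau(V)\le\|V\|$ and $\tau(AV)\le\|A\|\tau(V)$. By Fact \ref{fact}(1), it vanishes on weakly compact operators. If $\tau(V)<\eps$, then by homogeneity there is $\lambda$ such that
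\begin{equation}\label{eq:tau}
\|Vf\|\le\eps\max\Big(\|f\|,\int|f|\,d\lambda\Big)\qquad\text{for all }f\in C(K).
\end{equation}

We say that an operator $T$ on $C(K)$ is \textit{of Grothendieck type} if $C(K)/\ker T$ is a Grothendieck space. In this case every weak* null sequence in the range of $T^*$ is weakly null. Since quotients of Grothendieck spaces are Grothendieck, every composition $AT$ is again of Grothendieck type, and so is every operator on a Grothendieck space $C(K)$.

\begin{proposition}\label{prop:double}
Let $T\colon C(K)\to X\otimes Y$ be of Grothendieck type. Let $(\alpha_k)$ and $(\beta_k)$ be bounded sequences in $X^*$ and $Y^*$, and put $\mu_{kl}=T^*(\alpha_k\otimes\beta_l)$. Then there is an infinite set $J\subseteq\N$ such that
\[\mu_{kl}-\mu_{k'l}-\mu_{kl'}+\mu_{k'l'}\longrightarrow0\quad\text{weakly, as }k,k',l,l'\to\infty\text{ in }J.\]
\end{proposition}

\begin{proof}
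We may assume that $\|\alpha_k\|,\|\beta_k\|\le1$ and that all $\mu_{kl}$ lie in one space $L_1(\lambda)$. We pass to subsequences several times, always in $k$ and $l$ simultaneously, and relabel.

Apply Fact \ref{fact}(2) to the sequence $\big(\sum_k2^{-k}|\mu_{kl}|\big)_l$. We get pairwise disjoint Borel sets $A_l$ such that, for every $k$, the sequence $(\mu_{kl}|_{K\sm A_l})_l$ is uniformly integrable. By diagonalization we may assume that it converges weakly to some $w_k$, and that the limit
\[q(a)=\lim_l\Big\|\sum_ka_k\,\mu_{kl}|_{A_l}\Big\|\]
exists for every finitely supported real sequence $a$. Then $q$ is a seminorm, and the unit vectors $e_k$ are $q$-bounded.

\medskip

We claim that no subsequence $(e_{k_j})$ is $q$-equivalent to the basis of $\ell_1$. Suppose that $q(\sum_ja_je_{k_j})\ge\delta\sum_j|a_j|$ for some $\delta>0$ and all $a$. For $N\in\N$ choose distinct indices $l(s)$, $s\in\{-1,1\}^N$, and put
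\[\vartheta_N=\frac1{N2^N}\sum_{s\in\{-1,1\}^N}\ \sum_{j\le N}s(j)\,\alpha_{k_j}\otimes\beta_{l(s)},\qquad B_N=\bigcup_sA_{l(s)}.\]
The coefficients here are those of the measures from \cite{KSZ}. We have $\|\vartheta_N\|\le1$, and by the Cauchy--Schwarz inequality
\[|\vartheta_N(x\otimes y)|\le\frac{\|y\|}{N2^N}\sum_s\Big|\sum_{j\le N}s(j)\alpha_{k_j}(x)\Big|\le\frac{\|x\|\|y\|}{\sqrt N}.\]
So, whatever the indices $l(s)$ are, $(\vartheta_N)$ is weak* null. Hence $(T^*\vartheta_N)$ is weakly null, and therefore uniformly integrable.

Now fix $N$ and split each $\mu_{k_jl(s)}$ in $T^*\vartheta_N$ into its restrictions to $A_{l(s)}$ and to $K\sm A_{l(s)}$. Let all the indices $l(s)$ tend to infinity, so that $\lambda(B_N)\to0$. The restrictions of the first kind add up to a measure on $B_N$. As the sets $A_l$ are disjoint, its norm tends to
\[2^{-N}\sum_sq\Big(\frac1N\sum_{j\le N}s(j)e_{k_j}\Big)\ge\delta.\]
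The variation on $B_N$ of the restrictions of the second kind tends to $0$, by uniform integrability. Thus we can choose the indices so that $\lambda(B_N)<1/N$ and $|T^*\vartheta_N|(B_N)>\delta/2$. This contradiction proves the claim.

\medskip

By Fact \ref{fact}(3) we may now assume that $(e_k)$ is weakly Cauchy with respect to $q$. Fix $f\in C(K)$ and put
\[v_k=\big(\mu_{kl}(f)-w_k(f)\big)_l\in\ell_\infty.\]
Since $Tf$ is a limit of finite sums of elementary tensors, the set $\{v_k\colon k\in\N\}$ is relatively compact in $\ell_\infty$. The classes $[v_k]\in\ell_\infty/c_0$ satisfy $\|\sum_ka_k[v_k]\|\le q(a)\|f\|$. So they form a weakly Cauchy sequence in a compact set, and hence converge in norm. By Dini's theorem, $\sup_{l\ge N}|v(l)|$ decreases to $\|[v]\|$ uniformly on the compact closure of $\{v_k-v_{k'}\colon k,k'\in\N\}$. It follows that
\[v_k(l)-v_{k'}(l)\to0\qquad\text{as }k,k',l\to\infty.\]
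Subtracting the same expression with $l'$ in place of $l$ cancels $w_k$ and $w_{k'}$, and shows that $(\mu_{kl}-\mu_{k'l}-\mu_{kl'}+\mu_{k'l'})(f)\to0$. So we have weak* convergence along every sequence of quadruples tending to infinity. As $T$ is of Grothendieck type, the convergence is weak.
\end{proof}

An operator $C(K)\to X_1\otimes\cdots\otimes X_m$ will be called \textit{elementary of direction $s$} if it has the form
\[f\mapsto x_1\otimes\cdots\otimes x_{s-1}\otimes Af\otimes x_{s+1}\otimes\cdots\otimes x_m\]
for an operator $A\colon C(K)\to X_s$ and fixed vectors $x_t\in X_t$. We can now state the decomposition theorem.

\begin{theorem}\label{thm:dec}
Let $X_1,\ldots,X_m$ have the MAP and let $T\colon C(K)\to X_1\otimes\cdots\otimes X_m$ be of Grothendieck type. For every $\eps>0$ there is a finite sum $T'$ of elementary operators such that $\tau(T-T')<\eps$.
\end{theorem}

\begin{proof}
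We use induction on $m$, the case $m=1$ being trivial. Put $X=X_1$ and $Y=X_2\otimes\cdots\otimes X_m$. For finite rank contractions $R$ on $X$ and $R'$ on $Y$ write
\[T=(R\otimes I)T+\big((I-R)\otimes R'\big)T+Q_{R,R'},\qquad Q_{R,R'}=\big((I-R)\otimes(I-R')\big)T.\]
The first summand is a finite sum of operators $f\mapsto x\otimes(x^*\otimes I)Tf$, to which the inductive hypothesis applies. The second is a finite sum of operators $f\mapsto Af\otimes y$ with $y\in Y$, so it is a norm limit of sums of elementary operators. It remains to show that $\inf_{R,R'}\tau(Q_{R,R'})=0$.

Suppose that $\tau(Q_{R,R'})>c>0$ for all $R$ and $R'$. We construct $f_k\in C(K)$, $\alpha_k\in X^*$, and $\beta_k\in Y^*$ recursively, and write $\mu_{ij}=T^*(\alpha_i\otimes\beta_j)$. At step $k$ choose $R$ and $R'$ such that
\[\|((I-R)\otimes I)Tf_j\|<1/k\quad\text{and}\quad\|(I\otimes(I-R'))Tf_j\|<1/k\qquad\text{for all }j<k.\]
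Use the definition of $\tau(Q_{R,R'})$ with the measure $k\sum_{i,j<k}|\mu_{ij}|$. It gives $f_k$ with $\|f_k\|\le1$, and norm one functionals $x^*$ and $y^*$, such that for $\alpha_k=(I-R)^*x^*$ and $\beta_k=(I-R')^*y^*$ we have
\[\mu_{kk}(f_k)>c\qquad\text{and}\qquad\int|f_k|\,d|\mu_{ij}|\le1/k\quad(i,j<k).\]
All $\alpha_k$ and $\beta_k$ have norm at most $2$. Hence the choice of $R$ and $R'$ at later steps ensures that $|\mu_{ij}(f_k)|\le2/k$ whenever $\max(i,j)>k$.

Let $J$ be given by Proposition \ref{prop:double}, and for $k\in J$ let $k'$ be the next element of $J$. The measures $\zeta_k=\mu_{kk}-\mu_{k'k}-\mu_{kk'}+\mu_{k'k'}$, $k\in J$, are weakly null. So they are uniformly integrable with respect to $\lambda=\sum_{i,j}2^{-i-j}|\mu_{ij}|$. Since $\int|f_k|\,d\lambda\to0$, we get $\zeta_k(f_k)\to0$. But $\zeta_k(f_k)\ge c-6/k$, a contradiction.
\end{proof}

The error term is removed with the help of Fredholm theory.

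\begin{proposition}\label{prop:fredholm}
Let $X$ be a closed subspace of $C(K)$. Let $V\colon C(K)\to X$ be an operator with $\tau(V)<1$, and suppose that $I_X-V|_X$ factors through a Banach space $E$. Then $X$ is complemented in $E\oplus\R^d$ for some $d$.
\end{proposition}

\begin{proof}
Take $\eps<1$ and $\lambda$ as in \eqref{eq:tau}, and let $t\in[0,1]$. We show that $I_X-tV|_X$ has closed range and finite-dimensional kernel. Otherwise there is an infinite-dimensional subspace $X_0\subseteq X$ on which this operator has norm less than $1-\eps$ \cite[Proposition 2.c.4]{LT}. For non-zero $f\in X_0$ we then have $\|Vf\|>\eps\|f\|$, so \eq:tau{} gives $\|f\|\le\int|f|\,d\lambda$. This makes the identity of $X_0$ absolutely summing, contrary to the Dvoretzky--Rogers theorem.

The index is constant along a norm continuous path of semi-Fredholm operators \cite[Section IV.5]{Kato}. Hence $I_X-V|_X$ is Fredholm of index $0$. After adding a finite rank operator it becomes invertible, so $I_X$ factors through $E\oplus\R^d$.
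\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat any finite product $K=K_1\times\cdots\times K_m$. Let $P$ be a projection of $C(K)$ onto $X\ne\{0\}$, and assume that $c_0$ is not complemented in $X$.

By a standard argument, $X$ is Grothendieck. Indeed, a weak* null sequence in $X^*$ which is not weakly null defines an operator $U\colon X\to c_0$ which is not weakly compact. By Pe{\l}czy\'nski's theorem \cite{AK}, $UP$ is an isomorphism on a copy $E$ of $c_0$. By Sobczyk's theorem $UP(E)$ is complemented in $c_0$, and so $P(E)\simeq c_0$ is complemented in $X$.

Thus $P\colon C(K)\to C(K_1)\otimes\cdots\otimes C(K_m)$ is of Grothendieck type. Theorem \ref{thm:dec} gives a finite sum $T'$ of elementary operators with $\tau(P-T')<1/\|P\|$. The operator $V=P(P-T')$ satisfies $\tau(V)<1$, and $I_X-V|_X=PT'|_X$ factors through a finite sum of copies of the spaces $C(K_s)$. Proposition \ref{prop:fredholm} finishes the proof.
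\end{proof}

\begin{remark}
Theorem \ref{thm:CF} is contained in this argument. For $P=I$ it would make $T'$ a Fredholm operator. However, for infinite $K$ and $L$ the range of a finite sum of elementary operators has infinite codimension in $C(K\times L)$.
\end{remark}

\section{Proof of Theorem \ref{thm:factors}}

Let $S\colon C(L_1\times\cdots\times L_p)\to C(K\times M)$ be an operator, where $L_1,\ldots,L_p$ are Grothendieck and $K$ and $M$ are arbitrary compact spaces. For $t\in M$ define $S_t\colon C(L_1\times\cdots\times L_p)\to C(K)$ by $S_tg=(Sg)(\cdot,t)$. We will show that $S_t$ depends continuously on $t$ with respect to the following multilinear version of $\tau$:
\[\tau_p(U)=\inf_{\lambda_1,\ldots,\lambda_p}\sup\Big\{\|U(g_1\otimes\cdots\otimes g_p)\|\colon\ \|g_s\|\le1,\ \int|g_s|\,d\lambda_s\le1\text{ for all }s\Big\}.\]

\begin{proposition}\label{prop:borel}
Let $\phi_s$ be a bounded Borel function on $L_s$ for each $s\le p$, and put
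\[\Psi(x,t)=\int\phi_1\otimes\cdots\otimes\phi_p\,d\big(S^*\delta_{(x,t)}\big).\]
Then the set $\{\Psi(\cdot,t)\colon t\in M\}$ is relatively compact in $\ell_\infty(K)$.
\end{proposition}

\begin{proof}
It suffices to show that $\Psi$ belongs to $\mathcal E=\ell_\infty(K)\otimes\ell_\infty(M)\subseteq\ell_\infty(K\times M)$. Let $L$ be Grothendieck, let $V\colon C(L)\to\mathcal E$ be an operator, and let $\phi\colon L\to[-1,1]$ be Borel. We claim that the function $\ol V\phi\colon z\mapsto\int\phi\,d(V^*\delta_z)$ on $K\times M$ belongs to $\mathcal E$.

This is clear if $V$ is elementary. By Theorem \ref{thm:dec}, it remains to check that $\tau(V)<\eps$ implies $\operatorname{dist}(\ol V\phi,\mathcal E)\le2\eps$. Take $\lambda$ as in \eqref{eq:tau}, and a continuous $g\colon L\to[-1,1]$ with $\int|\phi-g|\,d\lambda<1$. Given $z$, approximate $\phi$ in $L_1(\lambda+|V^*\delta_z|)$ by continuous functions $g'\colon L\to[-1,1]$. Eventually $\|V(g'-g)\|\le2\eps$, so $|\ol V\phi(z)-Vg(z)|\le2\eps$. This proves the claim.

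We have $\Psi\in\mathcal E$ when all $\phi_s$ are continuous. Using the claim, we can pass from continuous to Borel functions in one variable at a time.
\end{proof}

\begin{proposition}\label{prop:cont}
For every $t\in M$ we have $\tau_p(S_{t'}-S_t)\to0$ as $t'\to t$.
\end{proposition}

\begin{proof}
Suppose that for some $c>0$ every neighbourhood of $t$ contains a point $t'$ with $\tau_p(S_{t'}-S_t)>c$. We construct points $t_k\in M$ and $x_k\in K$, and functions $h^k=h^k_1\otimes\cdots\otimes h^k_p$ with $h^k_s\in C(L_s)$ and $\|h^k_s\|\le1$, starting from $h^0_s=0$. We write
\[\nu_{ij}=S^*\big(\delta_{(x_j,t_i)}-\delta_{(x_j,t)}\big)\qquad(j\le i),\]
and regard functions on $L_s$ also as functions on the product.

At step $k$ first choose $t_k$ with $\tau_p(S_{t_k}-S_t)>c$ and $\|(S_{t_k}-S_t)h^{k-1}\|<c/8$. Now the finitely many measures $\nu_{ij}$ with $j\le i\le k$ and $j<k$ are defined. By the definition of $\tau_p$, there are $x_k\in K$ and $g_s\in C(L_s)$ with $\|g_s\|\le1$ such that $|\nu_{kk}(g_1\otimes\cdots\otimes g_p)|>c$ and, for all those measures,
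\[\sum_s\int|g_s|\,d|\nu_{ij}|\le2^{-k}c/16.\]
For signs $\eta_s=\pm1$ put $h^k_s=(1-|g_s|)h^{k-1}_s+\eta_sg_s$. Then $\|h^k_s\|\le1$ and $|h^k_s-h^{k-1}_s|\le2|g_s|$. The average of $\eta_1\cdots\eta_p\,\nu_{kk}(h^k)$ over all signs equals $\nu_{kk}(g_1\otimes\cdots\otimes g_p)$. So we can fix the signs in such a way that $|\nu_{kk}(h^k)|>c$.

Put $\phi_s=\limsup_kh^k_s$ and $\phi=\phi_1\otimes\cdots\otimes\phi_p$. By construction, $h^k_s\to\phi_s$ almost everywhere for every $|\nu_{ij}|$, and
\[|\nu_{jj}(\phi)-\nu_{jj}(h^j)|\le c/8,\qquad|\nu_{ij}(\phi)-\nu_{ij}(h^{i-1})|\le c/8\quad(j<i).\]
Hence $|\nu_{jj}(\phi)|>7c/8$, while $|\nu_{ij}(\phi)|<c/4$ for $j<i$. The function $\Psi$ from Proposition \ref{prop:borel} therefore satisfies
\[|\Psi(x_j,t_j)-\Psi(x_j,t_i)|=|\nu_{jj}(\phi)-\nu_{ij}(\phi)|>c/2\qquad(j<i),\]
which contradicts that proposition.
\end{proof}

Next we restate Theorem \ref{thm:dec} as a Leibniz rule. Fix a Grothendieck compact space $K$. Let $\Gamma$ be the set of all pairs $\gamma=(f_\gamma,x_\gamma)$ with $f_\gamma\in C(K)$, $\|f_\gamma\|\le1$, and $x_\gamma\in K$. Let $\cF$ be the filter on $\Gamma$ generated by the sets $\{\gamma\colon\int|f_\gamma|\,d\lambda\le1\}$, where $\lambda$ is arbitrary. For a Banach space $Z$, let $Z^\Gamma$ be the space of bounded families $(z_\gamma)$ in $Z$, modulo those which tend to $0$ along $\cF$. Its norm is $\limsup_\cF\|z_\gamma\|$. An operator $V\colon C(K)\to Z$ defines an element
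\[\widehat V=(Vf_\gamma)\in Z^\Gamma,\qquad\text{with}\qquad\|\widehat V\|=\tau(V).\]

For $Y=C_0(\Omega)$, let $HY\subseteq Y^\Gamma$ consist of those $(h_\gamma)$ which satisfy $\lim_\cF\int|h_\gamma|\,d\lambda=0$ for every $\lambda$ on $\Omega$. This is a closed ideal in the self-adjoint part of a commutative C*-algebra, so it is again a $C_0$-space. For every operator $A\colon C(K)\to Y$ we have $\widehat A\in HY$, because the natural maps $Y\to L_1(\lambda)$ are weakly compact.

Let $Z=Y_1\otimes\cdots\otimes Y_m$ be a tensor product of $C_0$-spaces, and let $Z^{(s)}$ be the same product with $Y_s$ replaced by $HY_s$. The map $(h_\gamma)\otimes y\mapsto(h_\gamma\otimes y)$ embeds $Z^{(s)}$ isometrically into $Z^\Gamma$. Indeed, for a finite sum $\sum_{i\le d}h^i\otimes y^i$ the two norms are
\[\sup_a\limsup_\cF\Big\|\sum_ia_ih^i_\gamma\Big\|\qquad\text{and}\qquad\limsup_\cF\sup_a\Big\|\sum_ia_ih^i_\gamma\Big\|,\]
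where $a=(y^*(y^i))_i$ with $\|y^*\|\le1$. They agree, since $a$ ranges over a totally bounded subset of $\R^d$. Finally, let $D_s\subseteq Z^{(s)}$ be the closed span of all $\widehat V$ with $V$ elementary of direction $s$.

\begin{proposition}\label{prop:leibniz}
For every operator $V\colon C(K)\to Z$ there are unique elements $\partial_sV\in D_s$ such that $\widehat V=\sum_{s\le m}\partial_sV$. They depend linearly on $V$, and $\|\partial_sV\|\le\|V\|$.
\end{proposition}

\begin{proof}
Let $z_t\in Z^{(t)}$ for $t\le m$, and fix $s$. Consider $R=R_1\otimes\cdots\otimes R_m$, where $R_s=I$ and the other $R_t$ are finite rank contractions, and let $R$ act on $Z^\Gamma$ coordinatewise. Families in $HY_t$ are weakly null along $\cF$, so $Rz_t=0$ for $t\ne s$. By the MAP, $Rz_s$ can be made arbitrarily close to $z_s$. Hence $\|z_s\|\le\|\sum_tz_t\|$. It follows that the sum $D_1+\cdots+D_m$ is direct and closed, with contractive projections. By Theorem \ref{thm:dec}, it contains $\widehat V$.
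\end{proof}

We are now prepared to recover the factors.

\begin{proof}[Proof of Theorem \ref{thm:factors}]
For $0\le k\le n$ put $M_k=K_{k+1}\times\cdots\times K_n\times M$, so that $M_n=M$. Fix operators $T\colon C(M_0)\to C(L_1\times\cdots\times L_m)$ and $S\colon C(L_1\times\cdots\times L_m)\to C(M_0)$ with $ST=I$. Let $\Gamma_r$, $\cF_r$, and $H_r$ be the objects defined above for $K=K_r$.

\medskip

We start by choosing a functional on each $\ell_\infty(\Gamma_r)$. Let $\mathcal J_r$ be the linear space of operators on $C(K_r)$ which factor through a finite sum of copies of the spaces $C(L_s)$, $s\in F_r$. If $F_r=\emptyset$, then $\mathcal J_r=\{0\}$. By Proposition \ref{prop:fredholm} and the assumptions on $K_r$ and $F_r$, we have $\tau(I-B)\ge1$ for every $B\in\mathcal J_r$. Also, $\tau(A)=\limsup_{\cF_r}|(Af_\gamma)(x_\gamma)|$ for every operator $A$ on $C(K_r)$. The Hahn--Banach theorem therefore gives a linear functional $\fm_r$ on $\ell_\infty(\Gamma_r)$ such that
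\begin{equation}\label{eq:mean}
|\fm_r[u]|\le\limsup_{\cF_r}|u|,\qquad\fm_r[f_\gamma(x_\gamma)]=1,\qquad\fm_r[(Bf_\gamma)(x_\gamma)]=0\quad(B\in\mathcal J_r).
\end{equation}

Let $\Sigma_k$ be the set of injections $\sigma\colon\{1,\ldots,k\}\to\{1,\ldots,m\}$ with $\sigma(r)\notin F_r$ for all $r\le k$. For $\sigma\in\Sigma_k$ put $Z_\sigma=Y_1\otimes\cdots\otimes Y_m$, where
\[Y_{\sigma(r)}=H_rC(L_{\sigma(r)})\quad(r\le k),\qquad Y_s=C(L_s)\quad(s\notin\ran\sigma).\]
By induction on $k$ we will define operators $T_\sigma\colon C(M_k)\to Z_\sigma$ and $S_\sigma\colon Z_\sigma\to C(M_k)$ such that
\begin{equation}\label{eq:sum}
\sum_{\sigma\in\Sigma_k}S_\sigma T_\sigma=I
\end{equation}
and, for $t\in M_k$,
\begin{equation}\label{eq:formula}
S_\sigma(y_1\otimes\cdots\otimes y_m)(t)=\fm_k\cdots\fm_1\big[S(y'_1\otimes\cdots\otimes y'_m)(x_{\gamma_1},\ldots,x_{\gamma_k},t)\big].
\end{equation}
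Here $\fm_r$ acts in the variable $\gamma_r\in\Gamma_r$, the function $y'_{\sigma(r)}$ is the $\gamma_r$-th member of the family $y_{\sigma(r)}$, and $y'_s=y_s$ for $s\notin\ran\sigma$.

The right-hand side of \eqref{eq:formula} has the following property.
\begin{itemize}
\item[$(*)$] If the $y_s$ with $s\notin\ran\sigma$ are fixed and the remaining $y_s$ range over the unit balls, then the resulting functions of $t$ form a relatively compact subset of $C(M_k)$.
\end{itemize}
To see this, insert the fixed $y_s$ into $S$. We obtain an operator
\[S'\colon C(L_{\sigma(1)}\times\cdots\times L_{\sigma(k)})\to C\big((K_1\times\cdots\times K_k)\times M_k\big).\]
Represent each $y_{\sigma(r)}$ by a family of functions of norm at most $1$. For every $\lambda_r$ on $L_{\sigma(r)}$, the set of those $\gamma_r$ for which $\int|y'_{\sigma(r)}|\,d\lambda_r\le1$ belongs to $\cF_r$. By \eqref{eq:mean}, the values of the right-hand side of \eqref{eq:formula} at $t$ and $t'$ thus differ by at most $\tau_k(S'_{t'}-S'_t)$. Now $(*)$ follows from Proposition \ref{prop:cont} and the Arzel\`a--Ascoli theorem.

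\medskip

For $k=0$ we take $T$ and $S$. Assume that the operators are defined for some $k<n$. We work with $\Gamma=\Gamma_{k+1}$, and note that $C(M_k)=C(K_{k+1})\otimes C(M_{k+1})$. For $\sigma\in\Sigma_k$ define an operator $\widetilde S_\sigma\colon(Z_\sigma)^\Gamma\to\ell_\infty(M_{k+1})$ by
\[\widetilde S_\sigma\big((z_\gamma)\big)(t)=\fm_{k+1}\big[(S_\sigma z_\gamma)(x_\gamma,t)\big].\]
For $w\in C(M_{k+1})$ let $V_{\sigma,w}\colon C(K_{k+1})\to Z_\sigma$ be the operator $f\mapsto T_\sigma(f\otimes w)$. By \eqref{eq:mean}, \eqref{eq:sum}, and Proposition \ref{prop:leibniz},
\begin{equation}\label{eq:step}
w=\sum_{\sigma\in\Sigma_k}\widetilde S_\sigma\big(\widehat{V_{\sigma,w}}\big)=\sum_{\sigma\in\Sigma_k}\ \sum_{s\le m}\widetilde S_\sigma\big(\partial_sV_{\sigma,w}\big).
\end{equation}

We claim that $\widetilde S_\sigma$ vanishes on $D_s$ whenever $s\in\ran\sigma\cup F_{k+1}$. Let $V\colon C(K_{k+1})\to Z_\sigma$ be elementary of direction $s$. If $s\in\ran\sigma$, then $S_\sigma V$ is compact by $(*)$, so
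\[\|\widetilde S_\sigma(\widehat V)\|\le\tau(S_\sigma V)=0.\]
If $s\in F_{k+1}\sm\ran\sigma$, then for each $t\in M_{k+1}$ the operator $f\mapsto(S_\sigma Vf)(\cdot,t)$ on $C(K_{k+1})$ factors through $C(L_s)$. So $\widetilde S_\sigma(\widehat V)(t)=0$ by \eqref{eq:mean}. This proves the claim.

The remaining pairs $(\sigma,s)$ correspond exactly to the elements $\sigma'\in\Sigma_{k+1}$, where $\sigma'$ extends $\sigma$ by $\sigma'(k+1)=s$. For them $Z_{\sigma'}=(Z_\sigma)^{(s)}$, and we put
\[T_{\sigma'}w=\partial_sV_{\sigma,w},\qquad S_{\sigma'}=\widetilde S_\sigma|_{Z_{\sigma'}}.\]
Then \eqref{eq:formula} holds for $\sigma'$, so $S_{\sigma'}$ takes values in $C(M_{k+1})$ by $(*)$. Equality \eqref{eq:step} becomes \eqref{eq:sum} for $k+1$, and the induction is complete.

\medskip

For $k=n$, equality \eqref{eq:sum} concerns the identity of the non-zero space $C(M)$. Hence $\Sigma_n\neq\emptyset$, which is the first assertion. If $n=m$, then every $\sigma\in\Sigma_n$ is surjective. By $(*)$, the range of $S_\sigma$ then lies in the closed span of a compact set. So $C(M)$ is separable by \eqref{eq:sum}, that is, $M$ is metrizable.
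\end{proof}

We will use Pe{\l}czy\'nski's decomposition method \cite{AK} in its two usual forms. If $X$ and $Y$ are complemented in each other, then $X\simeq Y$, provided that both are isomorphic to their squares or that $X\simeq c_0(X)$.

\begin{proof}[Proof of Corollary \ref{cor:factors}]
We apply Theorem \ref{thm:factors} with a one-point space $M$.

(1) At least one of $C(K)$ and $C(L)$ is complemented in $C(L')$. Otherwise we could take $F_1=F_2=\{2\}$ and obtain an injection of $\{1,2\}$ into $\{1\}$. By Theorem \ref{thm:main}, the Grothendieck space $C(L)$ is complemented in some $C(K)^N\oplus C(L')^N$. So in either case $C(L)$ is complemented in $C(L')$. By symmetry and the decomposition method, $C(L)\simeq C(L')$.

(2) By irreducibility we may take for $F_r$ the set of all $s$ such that $C(K_r)$ is not complemented in $C(L_s)$. We get an injection $\sigma$ such that each $C(K_r)$ is complemented in $C(L_{\sigma(r)})$, and a similar injection $\sigma'$ in the other direction. Thus $n=m$. The permutation $\sigma'\sigma$ has finite order, so $C(L_{\sigma(r)})$ is also complemented in $C(K_r)$. The decomposition method applies again.

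(3) If $\kappa'<\kappa$, then $\ell_\infty(\kappa)$ does not embed into $\ell_\infty(\kappa')$, since each coordinate functional of the latter would vanish on all but countably many unit vectors of the former. So we may take $F_r=\{s\colon\kappa'_s<\kappa_r\}$. We get an injection $\sigma$ with $\kappa_r\le\kappa'_{\sigma(r)}$, and a similar one in the other direction. Hence the two sequences agree up to order. The converse is obvious.
\end{proof}

\section{Proof of Theorem \ref{thm:primary}}

Let $\Delta=\{-1,1\}^\N$ be the Cantor set. It follows from \cite{PRS} that $C(\Delta)$ is complemented in $C(\bN\times\bN)$. By combining the rectangles of \cite{KSZ} into Riesz products, we can keep both factors $\bN$ as well.

\begin{proposition}\label{prop:absorb}
The space $C(\bN\times\bN\times\Delta)$ is complemented in $C(\bN\times\bN)$.
\end{proposition}

\begin{proof}
Let $\Lambda_k=\{1,\ldots,4^k\}$ and $\Omega_k=\{-1,1\}^{\Lambda_k}$ carry the uniform probability measures. Let $\Omega=\prod_k\Omega_k$ and $\Lambda=\prod_k\Lambda_k$ carry the product measures. The functions $\rho_k(u,v)=u_k(v_k)$ are independent symmetric signs on $\Omega\times\Lambda$, and they define a map $\rho=(\rho_k)\colon\Omega\times\Lambda\to\Delta$. As in the proof of Proposition \ref{prop:double}, for functions $f$ on $\Omega_k$ and $g$ on $\Lambda_k$ we have
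\begin{equation}\label{eq:cut}
\Big|\int_{\Omega_k\times\Lambda_k}f(u_k)g(v_k)\,u_k(v_k)\Big|\le2^{-k}\|f\|_\infty\|g\|_\infty.
\end{equation}

Let $W=L_\infty(\N\times\Omega)\otimes L_\infty(\N\times\Lambda)$, regarded as a subspace of $L_\infty(\N\times\Omega\times\N\times\Lambda)$. Since $L_\infty[0,1]\simeq\ell_\infty$ \cite{AK}, we have $W\simeq C(\bN\times\bN)$. For $F\in C(\bN\times\bN\times\Delta)$ put
\[(TF)(i,u,j,v)=F\big(i,j,\rho(u,v)\big).\]
Each $\rho_k$ is a finite sum of products of a function of $u$ and a function of $v$. So $T$ is a contraction into $W$.

For $p\in\N$ and $t\in\Delta$ consider the probability density $R_{p,t}=\prod_{k\le p}(1+t_k\rho_k)$ on $\Omega\times\Lambda$. For $G\in W$ put
\[(S_pG)(i,j,t)=\int_{\Omega\times\Lambda}G(i,u,j,v)\,R_{p,t}(u,v).\]
The function $R_{p,t}(u,v)$ is a finite sum of products of cylinder functions of $t$, $u$, and $v$. So $S_p$ is a contraction from $W$ into $C(\bN\times\bN\times\Delta)$.

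We have $R_{p,t}-R_{p-1,t}=t_p\rho_pR_{p-1,t}$. Integrating first over $(u_p,v_p)$ and using \eqref{eq:cut}, we obtain
\[\|(S_p-S_{p-1})(f\otimes g)\|\le2^{-p}\|f\|\|g\|.\]
Hence the operators $S_p$ converge pointwise to a contraction $S$. The density $R_{p,t}$ vanishes unless $\rho_k=t_k$ for all $k\le p$. So $S_pTF=F$ whenever $F(i,j,t)$ depends on $t$ only through $t_1,\ldots,t_p$. By density, $ST=I$.
\end{proof}

We also need a version of Rosenthal's lemma \cite{Ros} for measures indexed by $n$-element sets. Closures are taken in $\bN$.

\begin{proposition}\label{prop:free}
Let $(\lambda_F)$, $F\in[\N]^n$, be a bounded family of non-negative measures on $\bN$, and let $\eps>0$. There is an infinite set $A\subseteq\N$ such that $\lambda_F(\ol A\sm F)\le\eps$ for every $F\in[A]^n$.
\end{proposition}

\begin{proof}
An uncountable almost disjoint family of infinite subsets of $\N$ has a member $A_0$ such that $\ol{A_0}\sm A_0$ is null for all $\lambda_F$. Fix a free ultrafilter $\mathcal U$ containing $A_0$. Write $\lambda_F(a)=\lambda_F(\{a\})$ for $a\in\N$. For $|G|=n-1,\ldots,0$ define successively $\lambda_G(a)=\lim_{b\to\mathcal U}\lambda_{G\cup\{b\}}(a)$. By Fatou's lemma each $\lambda_G$ is summable on $\N$.

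We can therefore choose $a_1<a_2<\cdots$ in $A_0$ such that, for all $G\subseteq\{a_1,\ldots,a_{k-1}\}$ and $j<k$,
\[\lambda_G(a_k)<\eps2^{-k-1}\quad\text{if }|G|\le n,\qquad|\lambda_{G\cup\{a_k\}}(a_j)-\lambda_G(a_j)|<\eps2^{-k-1}\quad\text{if }|G|<n.\]
Let $A=\{a_k\colon k\in\N\}$, $F\in[A]^n$, and $a_j\notin F$. Start from $G=F\cap\{a_1,\ldots,a_{j-1}\}$ and add the other elements of $F$ in increasing order. This gives $\lambda_F(a_j)\le\sum_{k\ge j}\eps2^{-k-1}=\eps2^{-j}$. It remains to sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primary}]
Put $Z=C((\bN)^n)$. By Proposition \ref{prop:absorb}, the spaces $Z$ and $Z\otimes C(\Delta)$ are complemented in each other. The latter is isomorphic to its $c_0$-sum, because $C(\Delta)$ is. Hence
\[Z\simeq Z\otimes C(\Delta)\simeq c_0(Z).\]
If $M$ is metrizable, then $C(\Delta\times M)\simeq C(\Delta)$ by Milutin's theorem \cite{AK}, and so $Z\otimes C(M)\simeq Z$. The converse follows from Theorem \ref{thm:factors} with all $F_r$ empty.

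\medskip

Now let $P$ be a projection on $Z$, and write $\mu_{\mathbf i}=P^*\delta_{\mathbf i}$ for $\mathbf i\in\N^n$. For $F\in[\N]^n$ let $\lambda_F$ be the sum of the $n$ marginals of $|\mu_{\mathbf i}|$ over all enumerations $\mathbf i$ of $F$. Take $A$ from Proposition \ref{prop:free} with $\eps=1/8$. Split it into infinite sets $A_1,\ldots,A_n$ and put $Q=\ol{A_1}\times\cdots\times\ol{A_n}$.

Let $\mathbf i\in Q\cap\N^n$. Every other point of $Q$ has a coordinate in $\ol A\sm\{i_1,\ldots,i_n\}$, so $|\mu_{\mathbf i}|(Q\sm\{\mathbf i\})\le1/8$. In particular, $|\mu_{\mathbf i}(\{\mathbf i\})-(P\chi_Q)(\mathbf i)|\le1/8$. The function $P\chi_Q$ is continuous. So there are infinite sets $A'_r\subseteq A_r$ and a number $c$ such that $|P\chi_Q-c|\le1/8$ on $Q'=\ol{A'_1}\times\cdots\times\ol{A'_n}$. For every $f\in Z$ supported in $Q'$ we obtain
\[|(Pf)(\mathbf i)-cf(\mathbf i)|\le\tfrac38\|f\|\qquad(\mathbf i\in Q'\cap\N^n).\]

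Thus the compression of $P$ to $C(Q')\simeq Z$ is within $3/8$ of $cI$. As $\max(|c|,|1-c|)\ge1/2$, the compression of $P$ or of $I-P$ is invertible. So $Z$ is complemented in the range of one of these two projections. Since $Z\simeq c_0(Z)$, that range is isomorphic to $Z$.
\end{proof}

\end{document}
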